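\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\e}{\varepsilon}
\renewcommand{\th}{\vartheta}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Computing the parity of partition numbers below the square-root barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a deterministic algorithm that finds the parity of the partition number $p(n)$ in $O(k^{3/4+\e})$ bit operations, where $k$ is the least divisor of $24n-1$ with $k^2\ge 24n-1$. Evaluating the Hardy--Ramanujan--Rademacher formula takes $n^{1/2+o(1)}$ operations. Our algorithm saves a fixed power of $n$ for more than half of all $n$, and its exponent comes arbitrarily close to $\frac38$ on sets of positive lower density. The proof uses the Galois action on dissections of modular functions modulo~$2$.
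\end{abstract}
\maketitle

\section{Introduction and statement of results}

In this paper, we ask whether the parity of a partition number can be found faster than the number itself. We show that it can, by a power of the argument, for a majority of all arguments. We first recall what is known about this problem and then state our bounds.

\subsection{Background}
Let $p(n)$ count the partitions of $n$. Ramanujan asked MacMahon for a way of deciding whether a given value $p(n)$ is even or odd. MacMahon \cite{Mac} answered with a recurrence modulo $2$, and Parkin and Shanks \cite{PS} later tabulated the first two million parities. Inverting Euler's product by fast arithmetic gives the parities of $p(0),\ldots,p(n)$ in $O(n^{1+\e})$ bit operations.

For an isolated value one can do better. Johansson \cite{Jo} showed that the Hardy--Ramanujan--Rademacher formula yields the integer $p(n)$ in
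\begin{equation}\label{eq:HRR}
O\!\left(n^{\frac12+\e}\right)
\end{equation}
bit operations. As $p(n)$ has $\asymp\sqrt n$ digits, the exponent cannot be lowered by any method that computes $p(n)$ on the way. The algebraic formula of Bruinier and Ono \cite{BO} meets the same barrier, because its number of terms is a class number of size $n^{1/2+o(1)}$. To our knowledge, \eqref{eq:HRR} has remained the best bound for the single bit $p(n)\bmod 2$, even if $n$ may be restricted to a set of positive density.

Two natural shortcuts are unavailable. Modulo $5$, $7$, and $11$, Ramanujan's congruences give the residue of $p(n)$ at no cost on an arithmetic progression, but Radu \cite{Ra} completed the proof that the parity of $p(n)$ is constant on no progression. Coefficients of holomorphic modular forms of level one and integral weight can be computed quickly from Galois representations \cite{EC}, but the generating function of $p(n)$ has a pole at the cusp, and its Hecke translates span a space of infinite dimension.

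\subsection{Main results}
All algorithms below are deterministic, and \emph{time} means the number of bit operations on a random access machine. The number $\e>0$ is arbitrary but fixed; algorithms and implied constants may depend on it.

\begin{thm}\label{thm:main}
There is an algorithm which, given $n\in\N$, computes $p(n)\bmod 2$ in time
\[
O\!\left(k^{\frac34+\e}\right),
\]
where $k$ is the least divisor of $24n-1$ with $k\ge\sqrt{24n-1}$.
\end{thm}

This improves on \eqref{eq:HRR} as soon as $k\le n^{\beta}$ for some fixed $\beta<\frac23$. The next result says how often this happens.

\begin{cor}\label{cor:density}
Let $\frac12<\beta<\frac23$. The parity of $p(n)$ can be computed in time $O(n^{3\beta/4+\e})$ for all $n$ in a set of lower density at least
\[
\max\left\{\log(2\beta),\ 1-\log\frac{1-\beta}{\beta(2\beta-1)}\right\}.
\]
In particular, the following hold.
\begin{enumerate}[leftmargin=*,label=\rm(\arabic*)]
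\item The time is $O(n^{\frac12-\frac1{160}+\e})$ on a set of lower density greater than $\frac12$.
\item For every $\alpha>\frac38$, the time is $O(n^\alpha)$ on a set of positive lower density.
\end{enumerate}
\end{cor}

\begin{rem*}\hspace{0cm}
\begin{enumerate}[leftmargin=*,label=\rm(\arabic*)]
\item We do not beat \eqref{eq:HRR} for every $n$. Theorem~\ref{thm:main} gives nothing new if $24n-1$ has a prime factor larger than $(24n-1)^{2/3}$. As $\beta\to\frac23$, the bound in Corollary~\ref{cor:density} tends to $1-\log\frac32=0.594\ldots$.
\item Our bounds are asymptotic. The algorithm has not been implemented, and we make no claim about its speed in practice.
\end{enumerate}
\end{rem*}

Theorem~\ref{thm:main} comes from a statement about Faber polynomials. Put
\[
f:=\sum_{n\ge0}p(n)q^{24n-1}=:\sum_{N\in\Z}a(N)q^N\in\F(\!(q)\!).
\]
For $k\in\N$, there is exactly one element of $\F[f]$ of the shape
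\[
F_k=q^{-k}+\sum_{m\ge1}c(k,m)q^m.
\]
If $24n-1=km$ with $k$ and $m$ coprime, then $p(n)\equiv c(k,m)\pmod 2$; see Lemma~\ref{lem:Hecke}. Since $F_k$ has degree $k$ in $f$, writing out its list of coefficients already takes time $\gg k$, and so this identity alone cannot improve on \eqref{eq:HRR}. We show that a single $c(k,m)$ can be found without computing that list.

\begin{thm}\label{thm:faber}
For odd $k,m\in\N$ with $m\le k$, the coefficient $c(k,m)$ can be computed in time $O(k^{3/4+\e})$.
\end{thm}

The idea is to split series according to their exponents modulo a power of two $R$. The pieces of a polynomial in $f$ are algebraic over $\F(f)$, and those within one odd class modulo $8$ are Galois conjugate. This is an instance of the theory of Igusa curves and divided congruences \cite{Ig,Ka}, although we prove what we need directly. Only one piece of $F_k$ has a pole. Using this, we describe $F_k$, up to a polynomial of small degree, by $O(\frac kR+R^3)$ bits from which its coefficients can be read off quickly. We write $[q^m]g$ for the coefficient of $q^m$ in $g$.

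\begin{thm}\label{thm:short}
Let $R\ge16$ be a power of two and let $k\in\N$ be odd. There exists $g_k\in\F[f]$, all of whose exponents in $q$ are congruent to $-k$ modulo $8$, such that
\[
g_k=q^{-k}+O\!\left(q^{-2R^3}\right)
\]
and such that each of the following can be computed in time $O((\frac kR+R^3)^{1+\e})$:
\begin{enumerate}[leftmargin=*,label=\rm(\arabic*)]
\item the series $g_k-q^{-k}$ up to $O(q^{2R^3})$;
\item the coefficient $[q^m]g_k$, for any given $1\le m\le k$.
\end{enumerate}
\end{thm}

Dissections in positive characteristic also underlie the fast algorithms for coefficients of algebraic power series \cite{BCD}. Those algorithms need a series that is algebraic over $\F(q)$, whereas we use algebraic relations over $\F(f)$ whose degrees grow with $R$. The algorithmic tool that lets us exploit them is the multivariate evaluation algorithm of Kedlaya and Umans \cite{KU}.

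\subsection{Structure of the paper}
Section~\ref{sec:prelim} collects facts on Faber polynomials, on arithmetic with power series, and on theta series modulo $2$. In Section~\ref{sec:sections}, we construct $g_k$ and prove Theorem~\ref{thm:short}. The remaining results are deduced in Section~\ref{sec:proofs}. Section~\ref{sec:examples} illustrates the construction, and Section~\ref{sec:questions} lists some problems that remain.

\section{Preliminaries}\label{sec:prelim}

Unless stated otherwise, series have coefficients in $\F$, so that signs play no role. We write $\ord$ for the order in $q$.

\subsection{Faber polynomials}
Let $x:=f^{-1}$. This is the reduction of $\eta(24\tau)$, where $\eta$ is Dedekind's function and $q=e^{2\pi i\tau}$. The identities of Euler and Jacobi give
\begin{equation}\label{eq:EJ}
x=\sum_{\substack{a\ge1\\ \gcd(a,6)=1}}q^{a^2},\qquad x^3=\sum_{\substack{a\ge1\\ a\text{ odd}}}q^{3a^2}.
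\end{equation}
We have $x\in q+q^9\F[\![q^8]\!]$. Hence $\F(\!(q)\!)=\F(\!(x)\!)$, the orders in $q$ and in $x$ agree, and the exponents of a series in $q$ all lie in a given class modulo $8$ if and only if its exponents in $x$ do.

Suppose that $h\in\F(\!(q)\!)$ has only odd exponents. Let $\Pi(h)$ be the sum of the terms with negative exponent in the expansion of $h$ in $x$. This is the only element of $\F[f]$ that equals $h+O(q)$. In particular, for odd $k$ we have $F_k=\Pi(q^{-k})$, and all exponents of $F_k$ are congruent to $-k$ modulo~$8$.

The next lemma is the reduction of a classical replication formula for the cube root of the $j$-function; see \cite{CN}. The action of Hecke operators on the positive powers of $x$ was studied by Monsky \cite{Mo}.

\begin{lem}\label{lem:Hecke}
If $k,m\in\N$ and $\gcd(k,6)=1$, then
\[
c(k,m)=\sum_{d\mid\gcd(k,m)}a\!\left(\frac{km}{d^2}\right),\qquad a(km)=\sum_{d\mid\gcd(k,m)}\mu(d)\,c\!\left(\frac kd,\frac md\right).
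\]
\end{lem}

\begin{proof}
Let $\gamma:=E_4/\eta^8=j^{1/3}$, where $E_4=1+240q+\cdots$. Let $\mathcal Q$ be the quaternion subgroup of $\mathrm{SL}_2(\Z/3\Z)$ and let $\Gamma$ be its preimage in $\mathrm{SL}_2(\Z)$. The group $\Gamma$ has index $3$, and its weakly holomorphic modular functions are the polynomials in $\gamma$.

Consider the integer matrices of determinant $k$ whose reductions lie in $\mathcal Q\left(\begin{smallmatrix}1&0\\0&k\end{smallmatrix}\right)$. As $\mathcal Q$ is normal in $\mathrm{GL}_2(\Z/3\Z)$, this set is stable under multiplication by $\Gamma$ on either side. Its left $\Gamma$-orbits are represented by $\left(\begin{smallmatrix}d&3b\\0&k/d\end{smallmatrix}\right)$ with $d\mid k$ and $0\le b<\frac kd$. The sum of the corresponding translates of $\gamma$ is therefore a polynomial in $\gamma$. If we write $\gamma(3\tau)=\sum_N A(N)q^N$, this says that
\[
\sum_{d\mid k}\frac kd\sum_{N}A\!\left(\frac{kN}d\right)q^{dN}=q^{-k}+O(q)
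\]
is a polynomial in $\gamma(3\tau)$. The polynomial has integer coefficients, because $\gamma(3\tau)\in q^{-1}+q\Z[\![q]\!]$. Since $\gamma(3\tau)\equiv\eta(3\tau)^{-8}\equiv\eta(24\tau)^{-1}\pmod 2$, the displayed series reduces to $F_k$. This is the first formula, and M\"obius inversion gives the second.
\end{proof}

We also use the following form of the symmetry of Grunsky coefficients.

\begin{lem}\label{lem:residue}
If $g,h\in\F[f]$ and $g$ has only odd exponents in $q$, then $[q^0](gh)=0$.
\end{lem}

\begin{proof}
We have $q\frac{dg}{dq}=g$, so $[q^0](gh)$ is the residue of $h\,dg$. A residue can be computed in any local parameter, and $h\,dg\in x^{-2}\F[x^{-1}]\,dx$.
\end{proof}

\subsection{Arithmetic with power series}
Products and quotients of truncated series, products of polynomials in two variables, and multipoint evaluation and interpolation in one variable take quasi-linear time. The same holds for multiplying out a list of linear factors and for multipoint evaluation over the ring $\F[q]/(q^P)$. We refer to \cite[Chapters~8--10]{GG}. The one deeper result that we need is the following.

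\begin{thm}[Kedlaya--Umans {\cite[Sections~4 and~7]{KU}}]\label{thm:KU}
Fix $\nu\in\N$. Let $\mathbb K$ be a field with $2^b$ elements, and let $d^\nu$ points of $\mathbb K^\nu$ be given. Consider the linear map that sends a polynomial in $\nu$ variables over $\mathbb K$, of degree less than $d$ in each variable, to its values at these points. This map and its transpose can be applied in time $O(d^{\nu(1+\e)}b^{O(1)})$.
\end{thm}

The reduction in the next proof is also taken from \cite{KU}. We repeat it because our two degrees are of different sizes.

\begin{lem}\label{lem:comp}
Let $Z_1,Z_2\in\F[q]/(q^P)$ and $d_1,d_2\in\N$, and put $D:=P+d_1d_2$. The following can be computed in time $O(D^{1+\e})$:
\begin{enumerate}[leftmargin=*,label=\rm(\arabic*)]
\item the value $H(Z_1,Z_2)$, for a given $H\in\F[T_1,T_2]$ with $\deg_{T_i}H<d_i$;
\item all values $\ell(Z_1^iZ_2^j)$ with $0\le i<d_1$ and $0\le j<d_2$, for a given linear form $\ell$ on $\F[q]/(q^P)$.
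\end{enumerate}
\end{lem}

\begin{proof}
Fix a large integer $\nu$ and let $d:=\lceil D^{1/\nu}\rceil$. Expanding exponents in base $d$, we write
\[
H(T_1,T_2)=\widetilde H\!\left(T_1,T_1^d,T_1^{d^2},\ldots,T_2,T_2^d,T_2^{d^2},\ldots\right),
\]
where $\widetilde H$ has degree less than $d$ in each variable. At most $\nu+2$ variables are needed, and we regard $\widetilde H$ as having exactly that many. Represent the required powers of $Z_1$ and $Z_2$ by polynomials of degree less than $P$. Substituting these into $\widetilde H$ gives a polynomial in $q$ of degree less than $(\nu+2)dP$, which is at most $d^{\nu+2}$ for large $D$.

Choose $d^{\nu+2}$ distinct elements in a field of size $2^b$ with $b=O(\log D)$, and evaluate the substituted polynomials at them. Now evaluate $\widetilde H$ at the resulting points by Theorem~\ref{thm:KU}, interpolate, and reduce modulo $q^P$. As $d^{\nu+2}\ll D^{1+2/\nu}$ and $\nu$ is arbitrary, this proves (1).

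The map in (2) is the transpose of the linear map $H\mapsto H(Z_1,Z_2)$. We therefore apply the transposes of the above steps in reverse order. Transposed evaluation is covered by Theorem~\ref{thm:KU}, and transposed interpolation takes quasi-linear time \cite{BLS}. The other two steps only copy coefficients.
\end{proof}

In particular, two power series can be composed to $P$ terms in time $O(P^{1+\e})$. By Newton iteration, the same bound holds for expanding $q$ as a series in $x$. We can thus pass between the first $P$ terms of a Laurent series in $q$ and its first $P$ terms in $x$ in this time. It follows that, if $\ord h\ge-P$, then $\Pi(h)$ can be expanded up to $O(q^P)$ in time $O(P^{1+\e})$.

\subsection{Theta series modulo two}
For $j\in\Z$ and a power of two $M$, let
\[
\th_{j,M}:=\sum_{\substack{a\in\Z\\ a\equiv j\ (\mathrm{mod}\,M)}}q^{3a^2}.
\]
We have $\th_{-j,M}=\th_{j,M}$ and $\th_{2j,2M}=\th_{j,M}^4$. Moreover, $\th_{0,4}=1$, $\th_{2,4}=0$, and $\th_{\pm1,4}=x^3$. For $M\ge4$ and odd $j$, the series $\th_{j,M}$ is nonzero and determines $\pm j$ modulo $M$. The following identities are reductions of classical product formulas; compare \cite[Chapter~16, Entries~29 and~30]{Be}.

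\begin{lem}\label{lem:theta}
For $M\ge8$ and odd $i,j$, we have
\begin{align}
\th_{j,M}+\th_{j+\frac M2,M}&=\th_{j,\frac M2},\label{eq:sum}\\
\th_{j,M}\,\th_{j+\frac M2,M}&=x^{\frac{3M^2}8}\,\th_{j+\frac M4,\frac M2}^2,\label{eq:prod}\\
\th_{i,M}\th_{j,\frac M2}+\th_{j,M}\th_{i,\frac M2}&=\th_{i,\frac M2}\th_{j,\frac M2}+\th_{\frac{i+j}2,\frac M2}^2\th_{\frac{i-j}2,\frac M2}^2.\label{eq:mixed}
\end{align}
\end{lem}

\begin{proof}
The first identity is clear. For the other two, we use the substitution $(a,a')=(b+b',b-b')$, for which $3a^2+3a'^2=6b^2+6b'^2$. The pairs $(a,a')$ congruent modulo $M$ to $(i,j)$ or to $(i+\frac M2,j+\frac M2)$ correspond bijectively to the pairs $(b,b')\equiv(\frac{i+j}2,\frac{i-j}2)\pmod{\frac M2}$. Hence
\[
\th_{i,M}\th_{j,M}+\th_{i+\frac M2,M}\th_{j+\frac M2,M}=\th_{\frac{i+j}2,\frac M2}^2\th_{\frac{i-j}2,\frac M2}^2,
\]
which becomes \eqref{eq:mixed} on inserting \eqref{eq:sum}.

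Now let $i=j+\frac M2$. Then $b'$ runs over the odd multiples of $\frac M4$, and $b'\mapsto-b'$ interchanges the two classes of pairs $(a,a')$. The sum over one class therefore equals the sum over all $(b,b')$ with $b'>0$. By \eqref{eq:EJ}, this is the right-hand side of \eqref{eq:prod}.
\end{proof}

For $M\ge4$, let $\mathcal L_M$ be the field generated over $\F(x)$ by all $\th_{j,M}$. These fields increase with $M$. The negative of the degree in $x$ is a valuation on $\F(x)$. We fix an extension of it to an algebraic closure and denote the extension by $-\deg$.

\begin{lem}\label{lem:galois}
Let $M\ge4$.
\begin{enumerate}[leftmargin=*,label=\rm(\arabic*)]
\item For odd $j$, the series $\th_{j,M}$ is integral over $\F[x]$ and $\deg\th_{j,M}\le\frac{M^2}4$.
\item The extension $\mathcal L_M/\F(x)$ is Galois with group $(\Z/M\Z)^\times/\{\pm1\}$, where $u$ acts by $\th_{j,M}\mapsto\th_{uj,M}$.
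\end{enumerate}
\end{lem}

\begin{proof}
Both parts hold for $M=4$. We let $M\ge8$ and argue by induction.

\noindent(1) By \eqref{eq:sum} and \eqref{eq:prod}, the series $\th_{j,M}$ and $\th_{j+M/2,M}$ are the two distinct roots of
\begin{equation}\label{eq:quad}
T^2+\th_{j,\frac M2}T+x^{\frac{3M^2}8}\th_{j+\frac M4,\frac M2}^2.
\end{equation}
Here $j+\frac M4$ is odd. The last two coefficients are thus integral over $\F[x]$, of degrees at most $\frac{M^2}{16}$ and $\frac{M^2}2$. The claim follows.

\noindent(2) The extension is separable by \eqref{eq:quad}. Let $\sigma$ be an embedding of $\mathcal L_M$ over $\F(x)$ into an algebraic closure of $\mathcal L_M$. On $\mathcal L_{M/2}$, it acts as some odd integer $u$. As $\frac{uM}4\equiv\frac M4\pmod{\frac M2}$, it takes the polynomial \eqref{eq:quad} for $j=1$ to that for $j=u$. After replacing $u$ by $u+\frac M2$ if necessary, we have $\sigma(\th_{1,M})=\th_{u,M}$.

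Apply $\sigma$ to \eqref{eq:mixed} for the pair $(1,j)$, and compare with \eqref{eq:mixed} for the pair $(u,uj)$. Since $\th_{u,M/2}\ne0$, we get $\sigma(\th_{j,M})=\th_{uj,M}$ for all odd $j$. For even $j$, this follows from $\th_{j,M}=\th_{j/2,M/2}^4$. So the extension is Galois, and its group embeds into the cyclic $2$-group $(\Z/M\Z)^\times/\{\pm1\}$.

The embedding is onto if its image surjects onto $(\Z/8\Z)^\times/\{\pm1\}$, that is, if $\mathcal L_8\ne\F(x)$. By \eqref{eq:quad}, the series $t:=\th_{3,8}/x^3$ satisfies $t^2+t=x^{24}$. Then $t':=t+x^{12}+x^6+x^3$ satisfies $t'^2+t'=x^3$. Thus $\deg t'=\frac32$, and $t'\notin\F(x)$.
\end{proof}

\section{Sections of Faber polynomials and the proof of Theorem~\ref{thm:short}}\label{sec:sections}

Throughout this section, $R\ge16$ is a power of two. We put
\[
\rho:=\frac R8,\qquad Q:=q^R,\qquad X:=x^R.
\]
Since $X$ arises from $x$ by replacing $q$ with $Q$, we have $\F(\!(Q)\!)=\F(\!(X)\!)$. We write $\ord_Q$ for the order on this field.

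\subsection{The Galois action on sections}
For $s\in\Z/R\Z$, the \emph{section} $S_s(h)$ of $h\in\F(\!(q)\!)$ is the sum of those terms of $h$ whose exponents are congruent to $s$. It is always stored as a power of $q$ times a series in $Q$. Let $G$ be the group of all $u\in(\Z/R\Z)^\times$ with $u\equiv1\pmod 8$. It has order $\rho$.

\begin{prop}\label{prop:sections}
The automorphisms of $\mathcal L_{R/2}$ over $\F(x)$ can be labelled $\sigma_u$, for $u\in G$, in such a way that the following hold for all $h\in\F[x,x^{-1}]$ and $s\in\Z/R\Z$.
\begin{enumerate}[leftmargin=*,label=\rm(\arabic*)]
\item The section $S_s(h)$ lies in $\mathcal L_{R/2}$ and is integral over $\F[x,x^{-1}]$.
\item We have $\sigma_u(S_s(h))=S_{us}(h)$.
\item We have $\deg S_s(h)\le\deg h+\frac{R^2}8$.
\end{enumerate}
\end{prop}

\begin{proof}
Squaring is an isomorphism from $(\Z/\frac R2\Z)^\times/\{\pm1\}$ to $G$, and we use it to label the automorphisms in Lemma~\ref{lem:galois}. The nonzero sections of $x^3$ are $S_{3j^2}(x^3)=\th_{j,R/2}$, with $j$ odd. So (1) and (2) hold for $h=x^3$. They pass to the powers of $x^3$, because
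\[
S_s(hh')=\sum_{r\in\Z/R\Z}S_r(h)S_{s-r}(h').
\]
Every power of $x$ can be written as $X^bx^{3j}$ with $b\in\Z$ and $0\le j<R$, and $S_s$ commutes with multiplication by $X$. This proves (1) and (2), and it reduces (3) to the case $h=x^{3j}$ with $0\le j<R$.

For every power of two $R'\le R$, the sections of $x^3$ modulo $R'$ have degree at most $3+\frac{R'^2}{16}$. For $R'\le8$ they equal $0$ or $x^3$, and for larger $R'$ we use Lemma~\ref{lem:galois}~(1). Take $R'=R/2^b$ and raise to the power $2^b$. This shows that the sections of $x^{3\cdot2^b}$ modulo $R$ have degree at most $3\cdot2^b+2^{-b-4}R^2$. Multiplying over the binary digits of $j$, we obtain $\deg S_s(x^{3j})\le3j+\frac{R^2}8$.
\end{proof}

We use the proposition in the following way. A polynomial expression in $x^{\pm1}$ and in sections of Laurent polynomials, if fixed by all $\sigma_u$, belongs to $\F[x,x^{-1}]$. If it is nonzero, then its order is at most its degree. If it is a series in $Q$, then it belongs to $\F[X,X^{-1}]$.

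\begin{lem}\label{lem:w}
Let $e\in\{1,3,5,7\}$ and $s\equiv e\pmod 8$. Then
\[
\deg S_s(x^e)\le\frac{R^2}4,\qquad 0<\ord S_s(x^e)\le\frac{R^3}{32}.
\]
For $P\ge R$, the series $S_s(x^e)$ can be computed up to $O(q^{RP})$ in time $O(P^{1+\e})$.
\end{lem}

\begin{proof}
The degree is at most $7+\frac{R^2}8\le\frac{R^2}4$. The $\rho$ sections in question are conjugate and have sum $x^e$, so none of them vanishes. Their product is a nonzero Laurent polynomial of degree at most $\frac{R^3}{32}$. As each factor has positive order, the second bound follows.

For the last claim, write $x^e$ as the product of one of $x,x^3$ and one of $1,x^4$. By \eqref{eq:EJ}, each factor has $O(\sqrt{RP})$ terms below $q^{RP}$. An odd number has at most four square roots modulo $R$, so the first factor has $O(\sqrt{P/R})$ such terms in each class modulo $R$. After sorting the terms by class, we can list the $O(P)$ pairs of terms that contribute to $S_s(x^e)$.
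\end{proof}

\subsection{Conjugates with a single pole}
Fix an odd $k\in\N$. Let $e\in\{1,3,5,7\}$ satisfy $e\equiv-k\pmod 8$, and let $\mathcal C$ be the set of all $s\in\Z/R\Z$ with $s\equiv e\pmod8$. This is a coset of $G$, and it contains the class $s_0$ of $-k$. Let $k_0$ be the integer with $k_0\equiv k\pmod R$ and $R^3-R<k_0<R^3$. For $s\in\mathcal C$, define
\begin{equation}\label{eq:defY}
w_s:=S_s(x^e),\qquad Y_s:=S_s(F_{k_0})\,S_{-s}\!\left(x^{8-e}\right)\in\F(\!(Q)\!).
\end{equation}
By Proposition~\ref{prop:sections} and Lemma~\ref{lem:w}, we have
\begin{equation}\label{eq:conj}
\sigma_u(w_s)=w_{us},\qquad\sigma_u(Y_s)=Y_{us},\qquad\deg Y_s\le\frac{R^2}2.
\end{equation}
Write $Y:=Y_{s_0}$ and $\lambda:=-\ord_QY$, and set
\[
\Phi(T):=X^\lambda\prod_{s\in\mathcal C}(T+Y_s)=:\sum_{j=0}^\rho\varphi_jT^j.
\]

\begin{lem}\label{lem:Y}
The following hold.
\begin{enumerate}[leftmargin=*,label=\rm(\arabic*)]
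\item We have $\frac{R^2}2\le\lambda<R^2$, and $\ord_QY_s>0$ for $s\ne s_0$.
\item Each $\varphi_j$ is a polynomial in $X$ of degree less than $2R^2$.
\item For distinct $s,s'\in\mathcal C$, we have $\ord_Q(Y_s+Y_{s'})\le3R^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The only term of $F_{k_0}$ with exponent at most zero is $q^{-k_0}$, and it lies in the class $s_0$. This gives the second claim and shows that $R\lambda=k_0-\ord S_{-s_0}(x^{8-e})$. The first claim now follows from Lemma~\ref{lem:w}.

\noindent(2) The $\varphi_j$ are series in $Q$ and are fixed by $G$, so they lie in $\F[X,X^{-1}]$. They have nonnegative order by (1). By \eqref{eq:conj}, we have $\deg\varphi_j\le R\lambda+\frac{R^3}{16}<2R^3$.

\noindent(3) Write $s'=us$ with $u\in G$, and consider $\prod_{r\in\mathcal C}(Y_r+Y_{ur})$. Its factors are the conjugates of $Y+Y_{us_0}$, which is nonzero by (1). So the product is a nonzero Laurent polynomial in $X$, of degree at most $\frac{R^2}{16}$ in $X$. Two factors have order $-\lambda$ in $Q$, and the others have positive order. Each factor therefore has order at most $\frac{R^2}{16}+2\lambda\le3R^2$.
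\end{proof}

\subsection{A short interpolation polynomial}
We look for a polynomial $H\in\F[X][T]$ that has a prescribed principal part at $T=Y$ and no pole at the other roots of $\Phi$. Lagrange's formula gives one of degree less than $\rho$ in $T$, if we allow Laurent polynomials in $X$ as coefficients. Their lengths can be of order $\frac kR$, so nothing is saved. The remedy is to add a multiple of $\Phi$, trading powers of $X^{-1}$ for powers of $T$.

Set $K:=\lceil\frac kR\rceil$ and $Z:=Y^{-1}$. Let $\Phi'$ denote the derivative in $T$, and define
\[
A:=\frac{X^{2R^2}q^{-k}}{w_{s_0}},\qquad B:=\frac A{\Phi'(Y)},\qquad C:=BY^{\rho-1}.
\]
These lie in $\F(\!(X)\!)$. The series $\Phi'(Y)Z^{\rho-1}=X^\lambda\prod_{s\ne s_0}(1+Y_sZ)$ has order $\lambda$ in $Q$. Hence, by Lemmas~\ref{lem:w} and~\ref{lem:Y},
\begin{equation}\label{eq:ordC}
\ord_QC\ge2R^2-K-\frac{R^2}{32}-\lambda\ge-K.
\end{equation}
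For each integer $i<\rho$, we decompose
\begin{equation}\label{eq:uv}
BY^i=CZ^{\rho-1-i}=u_i+v_i,\qquad u_i\in X^{-1}\F[X^{-1}],\quad v_i\in\F[\![X]\!].
\end{equation}
Finally, for $l\ge0$ and $0\le i<\rho$, let
\[
H_l:=\sum_{j=0}^\rho\varphi_ju_{j-l-1},\qquad\Psi_i(T):=\sum_{j=i+1}^\rho\varphi_jT^{j-i-1},
\]
and put
\[
H(T):=\sum_{l\ge0}H_lT^l,\qquad W(T):=\sum_{i=0}^{\rho-1}v_i\Psi_i(T).
\]

\begin{lem}\label{lem:H}
The following hold.
\begin{enumerate}[leftmargin=*,label=\rm(\arabic*)]
\item We have $H_l=\sum_{j=0}^\rho\varphi_jv_{j-l-1}$. This is a polynomial in $X$ of degree less than $2R^2$, and it vanishes if $l\lambda\ge K$.
\item For all $s\in\mathcal C$, we have $W(Y_s)\in\F[\![Q]\!]$ and
\[
H(Y_s)=\begin{cases}A+W(Y_s)&\text{if }s=s_0,\\ W(Y_s)&\text{if }s\ne s_0.\end{cases}
\]
\item For all $s\in\mathcal C$, we have $\deg H(Y_s)\le\frac{17}{16}R^3$.
\end{enumerate}
\end{lem}

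\begin{proof}
(1) The two expressions for $H_l$ differ by $BY^{-l-1}\Phi(Y)=0$. By Lemma~\ref{lem:Y}~(2), the one involving the $u_i$ is a Laurent polynomial in $X$ of degree less than $2R^2$, and the other is a power series. If $l\lambda\ge K$, then \eqref{eq:ordC} and \eqref{eq:uv} give $u_i=0$ for all $i\le\rho-1-l$, so $H_l=0$.

\noindent(2) Collecting the terms of $H$ that contain a given $u_i$, we find
\[
H(T)=\Phi(T)\sum_{i<0}u_iT^{-i-1}+\sum_{i=0}^{\rho-1}u_i\Psi_i(T).
\]
The first sum is finite, and thus
\begin{equation}\label{eq:HYs}
H(Y_s)=\sum_{i=0}^{\rho-1}u_i\Psi_i(Y_s)=B\sum_{i=0}^{\rho-1}\Psi_i(Y_s)Y^i+W(Y_s).
\end{equation}
For an indeterminate $U$, we have $\sum_i\Psi_i(T)U^i=\frac{\Phi(U)-\Phi(T)}{U-T}$. Therefore
\begin{equation}\label{eq:horner}
\sum_{i=0}^{\rho-1}\Psi_i(Y_s)U^i=X^\lambda\prod_{r\in\mathcal C\setminus\{s\}}(U+Y_r).
\end{equation}
At $U=Y$, the right-hand side is $\Phi'(Y)$ if $s=s_0$ and zero otherwise. This gives the formula for $H(Y_s)$. By Lemma~\ref{lem:Y}~(1), the coefficients in \eqref{eq:horner} lie in $\F[\![Q]\!]$, and hence so does $W(Y_s)$.

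\noindent(3) By \eqref{eq:horner} and \eqref{eq:conj}, we have $\deg\Psi_i(Y_s)\le R\lambda+\frac{R^3}{16}$. Since $\deg u_i<0$, the first equality in \eqref{eq:HYs} yields the bound.
\end{proof}

By part (1), the polynomial $H$ has only $O(K+R^2)$ coefficients in $\F$. We define
\begin{equation}\label{eq:defg}
g_k:=X^{-2R^2}\sum_{s\in\mathcal C}w_sH(Y_s).
\end{equation}

\begin{prop}\label{prop:g}
The series $g_k$ lies in $\F[f]$, and its exponents are congruent to $-k$ modulo $8$. For $s\in\mathcal C$, we have $S_s(g_k)=X^{-2R^2}w_sH(Y_s)$. Moreover,
\begin{equation}\label{eq:glow}
g_k-q^{-k}=X^{-2R^2}\sum_{s\in\mathcal C}w_sW(Y_s)=O\!\left(q^{-2R^3}\right).
\end{equation}
\end{prop}

\begin{proof}
As $H$ has coefficients in $\F[X]$, the $\sigma_u$ permute the summands of \eqref{eq:defg}. So $g_k\in\F[x,x^{-1}]$. Lemmas~\ref{lem:w} and~\ref{lem:H}~(3) give
\[
\deg g_k\le-2R^3+\frac{R^2}4+\frac{17}{16}R^3<0,
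\]
and hence $g_k\in\F[f]$. The summand indexed by $s$ is $w_s$ times a series in $Q$, which proves the claims on exponents and sections. Equation \eqref{eq:glow} follows from Lemma~\ref{lem:H}~(2) and the definition of $A$.
\end{proof}

\subsection{The running time}
The algorithm never expands $g_k$ in powers of $f$. It computes all sections of $g_k$ to low precision, and only one of them to high precision.

\begin{proof}[Proof of Theorem~\ref{thm:short}]
By Proposition~\ref{prop:g}, only the time bounds remain. Let $\Lambda:=K+R^3$. We show that each of the following five steps takes time $O(\Lambda^{1+\e})$.

\smallskip
\noindent\emph{Step 1: the polynomial $\Phi$.}
Expand $F_{k_0}=\Pi(q^{-k_0})$, $x^e$, and $x^{8-e}$ up to $O(q^{6R^3})$, and split them into sections. With $\rho$ products of series of length $O(R^2)$, we obtain $\lambda$ and all $Y_s$ up to $O(Q^{4R^2})$. Next, compute
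\[
\Phi_0(T):=\prod_{s\ne s_0}(T+Y_s),\qquad\Phi(T)=\left(X^\lambda T+X^\lambda Y\right)\Phi_0(T)
\]
modulo $Q^{4R^2}$. This is possible because every factor has coefficients in $\F[\![Q]\!]$. Rewrite the $\rho+1$ coefficients of $\Phi$ as series in $X$. By Lemma~\ref{lem:Y}~(2), this determines $\Phi\in\F[X,T]$ exactly.

The polynomial $\Phi$ has degree less than $2R^2$ in $X$ and degree $\rho$ in $T$. So Lemma~\ref{lem:comp}~(1) evaluates $\Phi$, the reversed polynomial $\Phi^*(T):=T^\rho\Phi(T^{-1})$, or the derivative of either, at any power series to precision $O(\Lambda)$ in time $O(\Lambda^{1+\e})$.

\smallskip
\noindent\emph{Step 2: one root to high precision.}
Let $P=O(\Lambda)$. By Lemma~\ref{lem:Y}~(1), we have $\Phi^*(T)\equiv T\pmod Q$. Its root $Z$ is therefore found modulo $Q^P$ by Newton iteration, starting from $0$.

We can also compute $Y_s$ modulo $Q^P$ for any one $s\ne s_0$. Suppose that $y=Y_s+E$, where $E\neq0$ and $\ord_QE>3R^2$. Then
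\[
\frac{\Phi'(y)}{\Phi(y)}=\frac1E+\Sigma,\qquad\Sigma:=\sum_{r\ne s}\frac1{y+Y_r},
\]
and $\ord_Q\Sigma\ge-3R^2$ by Lemma~\ref{lem:Y}~(3). Hence
\[
y-\frac{\Phi(y)}{\Phi'(y)}=Y_s+\frac{E^2\Sigma}{1+E\Sigma}.
\]
A Newton step thus at least doubles $\ord_QE-3R^2$. Starting from the approximation in Step~1, we need $O(\log\Lambda)$ such steps. In each of them,
\[
\ord_Q\Phi'(y)=\lambda+\sum_{r\ne s}\ord_Q(Y_s+Y_r)\le3\rho R^2,
\]
so it is enough to evaluate $\Phi(y)$ and $\Phi'(y)$ modulo $Q^{P+3\rho R^2}$.

\smallskip
\noindent\emph{Step 3: the polynomial $H$.}
We have
\[
C=\frac{X^{2R^2}q^{-k}}{w_{s_0}\sum_{j=1}^\rho j\varphi_jZ^{\rho-j}}.
\]
Using Lemma~\ref{lem:w} for $w_{s_0}$, Step~2 for $Z$, and Lemma~\ref{lem:comp}~(1) for the sum, we compute $C$ up to $O(Q^{4R^2})$. By \eqref{eq:ordC}, only $O(K+R^2)$ terms of each series are involved. Rewrite $C$ and $Z$ as series in $X$.

Again by \eqref{eq:ordC}, the rule $h\mapsto[X^{4R^2-1}](Ch)$ defines a linear form on $\F[X]/(X^{K+4R^2})$. We apply it to all products
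\[
X^bZ^i\qquad\left(0\le b<4R^2,\quad0\le i\le\rho+\frac{2K}{R^2}\right).
\]
There are $O(\Lambda)$ of these, so Lemma~\ref{lem:comp}~(2) gives all values within the allowed time. By \eqref{eq:uv}, the values are the coefficients of $v_i$ modulo $X^{4R^2}$ for $-1-\frac{2K}{R^2}\le i<\rho$. As $\frac K\lambda\le\frac{2K}{R^2}$, Lemma~\ref{lem:H}~(1) now yields all $H_l$ from one product of polynomials in two variables. These have degree $O(R^2)$ in one variable and $O(R+\frac K{R^2})$ in the other.

\smallskip
\noindent\emph{Step 4: part \textup{(1)}.}
One more such product gives $W$ modulo $X^{4R^2}$. We rewrite its coefficients, and $v_0,\ldots,v_{\rho-1}$, as series in $Q$. Multipoint evaluation over $\F[Q]/(Q^{4R^2})$ gives $W(Y_s)$ for all $s\ne s_0$. For $s=s_0$, equation \eqref{eq:horner} shows that the $\Psi_i(Y)$ are the coefficients of $X^\lambda\Phi_0$. So $W(Y)=\sum_iv_i\Psi_i(Y)$ is obtained modulo $Q^{4R^2}$ from $\rho$ products. Inserting these values into \eqref{eq:glow} gives $g_k-q^{-k}$ up to $O(q^{2R^3})$.

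\smallskip
\noindent\emph{Step 5: part \textup{(2)}.}
Let $s$ be the class of $m$ modulo $R$. If $s\notin\mathcal C$, then the coefficient is zero. Otherwise it equals
\[
[q^m]\left(X^{-2R^2}w_sH(Y_s)\right).
\]
If $s\ne s_0$, then we compute $H(Y_s)$ modulo $Q^{K+2R^2+1}$ by Step~2 and Lemma~\ref{lem:comp}~(1). If $s=s_0$, then we let $d$ be the largest integer with $d\lambda<K$ and use $H(Y)=Z^{-d}\sum_{l=0}^dH_lZ^{d-l}$ instead. This raises the required precision by $O(K+R^2)$. In either case, Lemma~\ref{lem:w} supplies the $O(\Lambda)$ terms of $w_s$ that are needed, and a final multiplication gives the coefficient.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:faber}}\label{sec:proofs}

The difference between $F_k$ and $g_k$ has small degree, but we need one of its distant coefficients. Lemma~\ref{lem:residue} expresses that coefficient through the first coefficients of $g_m$.

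\begin{proof}[Proof of Theorem~\ref{thm:faber}]
We may assume that $k\ge16^4$. Let $R$ be the power of two with $k^{1/4}\le R<2k^{1/4}$, so that $\frac kR+R^3\ll k^{3/4}$. Apply Theorem~\ref{thm:short}, with this $R$, to both $k$ and $m$. Put
\[
h:=\Pi\!\left(g_k-q^{-k}\right).
\]
Then $g_k-h$ lies in $\F[f]$ and equals $q^{-k}+O(q)$, so it is $F_k$. Lemma~\ref{lem:residue} gives $[q^0](g_mh)=0$, which means that $[q^m]h=[q^0]((g_m-q^{-m})h)$. Therefore
\begin{equation}\label{eq:final}
c(k,m)=[q^m]g_k+[q^0]\left(\left(g_m-q^{-m}\right)h\right).
\end{equation}
The first term is supplied by Theorem~\ref{thm:short}~(2). In the second, both factors have order greater than $-2R^3$, since their exponents are odd. It is thus enough to know them up to $O(q^{2R^3})$. Theorem~\ref{thm:short}~(1) gives $g_m-q^{-m}$ to this precision. It also gives the principal part of $g_k-q^{-k}$, from which $h$ is expanded in time $O(R^{3+\e})$. The total time is $O(k^{3/4+\e})$.
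\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N:=24n-1$, so that $N\le k^2$. The Pollard--Strassen algorithm \cite[Section~19.3]{GG} factors $N$ in time $O(N^{1/4+\e})$. From the $O(N^\e)$ divisors of $N$, we find $k$ and $m:=\frac Nk\le k$. Both are coprime to $6$. By Lemma~\ref{lem:Hecke},
\[
p(n)\equiv\sum_{d\mid\gcd(k,m)}\mu(d)\,c\!\left(\frac kd,\frac md\right)\pmod2.
\]
The sum has $O(k^\e)$ terms, and Theorem~\ref{thm:faber} applies to each of them.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:density}]
Call $n$ \emph{good} if $N=24n-1$ has a divisor in $[N^{1-\beta},N^\beta]$. For good $n$, we have $k\le N^\beta$, and Theorem~\ref{thm:main} gives the stated time. We count the good $n\le y$, ignoring the $o(y)$ integers $n\le y/\log y$. A prime $\ell\ge5$ divides $24n-1$ for $\frac y\ell+O(1)$ values $n\le y$. The error terms contribute $o(y)$ when summed over all primes $\ell\le24y$.

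First, $n$ is good if $N$ has a prime factor $\ell$ with $\sqrt{24y}<\ell\le(y/\log y)^\beta$. No $N\le24y$ has two such factors. By Mertens' theorem, there are at least $(\log(2\beta)+o(1))y$ good $n\le y$.

Second, suppose that $n$ is not good, and let $\ell$ be the largest prime factor of $N$. Multiply the prime factors of $N$ together one at a time. If we had $\ell\le N^{2\beta-1}$, then the first partial product that reaches $N^{1-\beta}$ would be at most $N^\beta$, and $n$ would be good. Hence
\[
N^{2\beta-1}<\ell<N^{1-\beta}\qquad\text{or}\qquad N^\beta<\ell\le N.
\]
By Mertens' theorem, these $n$ have upper density at most $\log\frac{1-\beta}{2\beta-1}+\log\frac1\beta$. This gives the second bound.

For (1), take $\beta=\frac{79}{120}$. Then $\frac{3\beta}4=\frac12-\frac1{160}$, and $\frac{1-\beta}{\beta(2\beta-1)}=\frac{2460}{1501}<1.64<\exp(\frac12)$. For (2), take $\beta>\frac12$ close to $\frac12$.
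\end{proof}

\section{Examples}\label{sec:examples}

The smallest nontrivial case of Lemma~\ref{lem:Hecke} is
\[
F_5=f^5=q^{-5}+q^{19}+q^{67}+O\!\left(q^{139}\right).
\]
The coefficients of $q^{19}$, $q^{43}$, $q^{67}$, and $q^{91}$ are the parities of $p(4)=5$, $p(9)=30$, $p(14)=135$, and $p(19)=490$. The coefficient of $q^{115}$ is the parity of $p(24)+p(1)=1576$. For $n=1000$, we have $24n-1=233\cdot103$, and so $p(1000)\equiv c(233,103)\pmod 2$.

For $R=16$, the sections can be written in closed form. Let $t=\th_{3,8}/x^3=q^{24}+\cdots$, so that $t^2+t=x^{24}$. All exponents of $x^2$ are congruent to $2$ modulo $16$. Hence, for odd $i$,
\[
S_i\!\left(x^i\right)=(1+t)x^i,\qquad S_{i+8}\!\left(x^i\right)=tx^i,
\]
and the nontrivial automorphism is $t\mapsto1+t$. Let $k\equiv1\pmod{16}$. To keep the formulas short, we use $F_{17}=f^{17}$ in place of $F_{k_0}$ in \eqref{eq:defY}. This gives
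\[
Y_{-1}=\frac{(1+t)^2}X=Q^{-1}+\cdots,\qquad Y_7=\frac{t^2}X=Q^2+\cdots,\qquad\Phi(T)=XT^2+T+X^2.
\]
As in \eqref{eq:defg}, a sum over the conjugates is a Laurent polynomial in $x$ whose principal part in $q$ lies in a single class. For instance,
\[
S_{-1}(f)Y_{-1}^2+S_7(f)Y_7^2=f^{33}\left((1+t)^5+t^5\right)=f^{33}+f^9+x^{15}=F_{33}+x^{15}.
\]

\section{Questions for future research}\label{sec:questions}

Our results leave the following problems open.
\begin{enumerate}[leftmargin=*]
\item Is there a $\delta>0$ such that $p(n)\bmod2$ can be computed in time $O(n^{1/2-\delta})$ for all $n$? If $24n-1$ is prime, then Lemma~\ref{lem:Hecke} gives no information.
\item Can the exponent $\frac34$ in Theorem~\ref{thm:faber} be lowered? It comes from balancing $\frac kR$ against the size $R^3$ of $\Phi$. Replacing $R^3$ by $R^2$ would give the exponent $\frac23$.
\item Can $p(n)$ modulo $3$ or modulo $4$ be computed in time $O(n^{1/2-\delta})$ on a set of positive density? Our starting point is that the generating function of $p(n)$ is congruent modulo $2$ to the modular function $j(3\tau)^{1/3}$, and we know of no substitute for these moduli.
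\end{enumerate}

\end{document}
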